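\documentclass{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma_3}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\qsol}{q_{\mathrm{sol}}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

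\begin{document}

\title[A Short Proof of Soliton Resolution for DNLS]{A Short Proof of Soliton
Resolution for the Derivative Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the soliton resolution theorem of Jenkins, Liu, Perry
and Sulem for the derivative nonlinear Schr\"odinger equation, with the same
hypotheses, the explicit dispersive term, and the remainder $O(|t|^{-3/4})$.
After division by the multi-soliton matrix, the Jost solutions satisfy a single
$\dbar$-equation. We compare it with the equation obtained by freezing its
coefficients at the stationary point. This one comparison gives the asymptotics
of the solution and of the gauge factor, uniformly in $x$. Neither the inverse
scattering map nor a matching of parametrices is needed. Our analysis builds on
the $\dbar$-method of Dieng, McLaughlin and Miller.
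\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the large-time behavior of solutions to the derivative
nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{DNLS1}
iu_t+u_{xx}-i\eps(|u|^2u)_x=0,\qquad \eps=\pm1,
\end{equation}
with initial data of any size in $H^{2,2}(\R)=\{u\in H^2(\R):x^2u\in L^2(\R)\}$.
The substitution
\begin{equation}\label{gauge}
u=q\exp\Big(i\eps\int_{-\infty}^x|q|^2\,dy\Big)
\end{equation}
turns \eqref{DNLS1} into
\begin{equation}\label{DNLS2}
iq_t+q_{xx}+i\eps q^2\bar q_x+\tfrac12|q|^4q=0,\qquad q(x,0)=q_0(x).
\end{equation}

Kaup and Newell \cite{KN78} showed that DNLS is integrable. Its large-time
asymptotics were found by Kitaev and Vartanian \cite{KV99} under a smallness
condition, and by Liu, Perry and Sulem \cite{LPS18} in the absence of solitons.
Jenkins, Liu, Perry and Sulem then proved soliton resolution for generic data in
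$H^{2,2}(\R)$; see \cite[Section 1.2]{JLPS17}, the journal version
\cite{JLPS18}, and the survey \cite{JLPS20}. That is the result we reprove.
Their argument follows the treatment of focusing NLS by Borghese, Jenkins and
McLaughlin \cite{BJM18}. Having constructed the inverse scattering map, they
deform a Riemann--Hilbert problem onto a cross, build an outer and a local
parametrix, join these by a small-norm Riemann--Hilbert problem, and finally
solve a $\dbar$-problem. For cubic NLS there is a second route, in which
solitons are added to a soliton-free solution by B\"acklund transformations
\cite{DP11,CP14,Saa16}.

\subsection{Scattering data and global existence}

Write $f^*(\lam)=\overline{f(\bar\lam)}$. The spectral problem for
\eqref{DNLS2} is
\begin{equation}\label{LS}
\Psi_x=L\Psi,\qquad
L=-i\Big(\lam+\frac{\eps}{2}|q|^2\Big)\sig+\mat{0}{q}{\eps\lam\bar q}{0},
\qquad \sig=\mat100{-1}.
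\end{equation}
For real $\lam$, its Jost solutions $\Psi^\pm=(\Psi_1^\pm,\Psi_2^\pm)$ are
asymptotic to $e^{-i\lam x\sig}$ as $x\to\pm\infty$, and
\begin{equation}\label{T}
\Psi^+=\Psi^-T,\qquad T=\mat{\alpha}{\beta}{\eps\lam\bar\beta}{\bar\alpha},
\qquad \det T=1 .
\end{equation}
The function $\alpha^*=\det(\Psi_1^-,\Psi_2^+)$ is analytic in the upper
half-plane $\C^+$.

\begin{definition}
A potential $q\in H^{2,2}(\R)$ belongs to $U_N$ if $\alpha^*$ has no real zeros
and has exactly $N\geq0$ zeros $\lam_1,\dots,\lam_N$ in $\C^+$, all simple. Its
scattering data are $\rho=\beta/\alpha$ and the pairs $(\lam_k,C_k)$, where
$C_k\neq0$ is defined by
$\Psi_1^-(x,\lam_k)=\lam_kC_k\,(\alpha^*)'(\lam_k)\,\Psi_2^+(x,\lam_k)$.
\end{definition}

\begin{theorem}\label{thm:global}
For $q_0\in U_N$, equation \eqref{DNLS2} has a unique solution
$q\in C(\R;H^{2,2}(\R))$.
\end{theorem}

This is known \cite{JLPS17,PSS17}, and global existence now holds for all data
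in $H^{1/2}$ \cite{BP22}. We include a brief proof so that we depend only on the
local Cauchy theory. It is also shown in \cite{JLPS17} that $\bigcup_NU_N$ is
open and dense and that the scattering and solution maps are Lipschitz. We
neither use nor reprove those facts.

\subsection{Soliton resolution}

Let $\theta(\lam)=\lam x+2\lam^2t$. Given distinct points $\lam_k\in\C^+$ and
numbers $\gamma_k\in\C$, there is a unique matrix (Lemma \ref{lem:S})
\begin{equation}\label{S}
S=\mat{S_{11}}{S_{12}}{\eps\lam S_{12}^*}{S_{11}^*},\qquad
S_{11}=1+\sum_k\frac{a_k}{\lam-\lam_k},\qquad
S_{12}=\sum_k\frac{b_k}{\lam-\bar\lam_k},
\end{equation}
such that
\begin{equation}\label{S.res}
a_k=\lam_k\gamma_kS_{12}(\lam_k),\qquad
b_k=\eps\bar\gamma_kS_{11}(\bar\lam_k).
\end{equation}
The soliton matrix with data $\calD=\{(\lam_k,C_k)\}$ is the one with
$\gamma_k=C_ke^{2i\theta(\lam_k)}$, and the corresponding multi-soliton is
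$\qsol(x,t;\calD)=\lim_{\lam\to\infty}2i\lam S_{12}$.

Fix $q_0\in U_N$ with data $(\rho,\{(\lam_k,C_k)\})$. Put $\xi=-x/4t$,
$\eta=\sgn t$, $I^-=\{y\in\R:\eta y\leq\eta\xi\}$, $I^+=\R\setminus I^-$, and
\[
\kappa(y)=-\frac1{2\pi}\log\big(1-\eps y|\rho(y)|^2\big),\qquad
\delta(\lam)=\exp\Big(i\int_{I^-}\frac{\kappa(y)}{y-\lam}\,dy\Big).
\]
The amplitude of the radiation is
\begin{multline}\label{A}
A=\frac{\rho(\xi)\,\Gamma(1+i\eta\kappa(\xi))}{\sqrt{2\pi}}
\exp\Big(\frac{\pi\kappa(\xi)}2+\frac{3\pi i\eta}4+4it\xi^2\\
-i\eta\kappa(\xi)\log|8t|-2i\int_{I^-}\kappa'(y)\log|\xi-y|\,dy\Big).
\end{multline}
For $x_1\leq x_2$ and $v_1\leq v_2$, consider the cone and the interval
\[
\mathcal S=\{(x_0+vt,t):x_0\in[x_1,x_2],\ v\in[v_1,v_2],\ t\in\R\},\qquad
I=[-v_2/4,-v_1/4].
\]
We use two sets of modified soliton data:
\begin{gather*}
\calD_\xi=\{(\lam_k,C_k\delta(\lam_k)^{-2})\}_{k=1}^N,\qquad
\calD_I=\{(\lam_k,\widehat C_k):\real\lam_k\in I\},\\
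\widehat C_k=C_k\delta(\lam_k)^{-2}\prod_{\real\lam_j\in I^-\setminus I}
\Big(\frac{\lam_k-\lam_j}{\lam_k-\bar\lam_j}\Big)^2 .
\end{gather*}
The main result is:

\begin{theorem}\label{thm:q}
Let $q_0\in U_N$, let $S$ be the soliton matrix with data $\calD_\xi$, and set
\[
f(x,t)=2^{-1/2}\big[A\,S_{11}(\xi)^2+\eps\xi\bar A\,S_{12}(\xi)^2\big].
\]
Then, as $|t|\to\infty$ with $(x,t)\in\mathcal S$,
\begin{equation}\label{q.asy}
q(x,t)=\qsol(x,t;\calD_I)+|t|^{-1/2}f(x,t)+O(|t|^{-3/4}).
\end{equation}
With $\calD_\xi$ in place of $\calD_I$, this holds uniformly in $x\in\R$.
\end{theorem}

The same proof gives the companion result for \eqref{DNLS1}.

\begin{theorem}\label{thm:u}
Under the same hypotheses, define $u$ by \eqref{gauge}. As $|t|\to\infty$ in
$\mathcal S$,
\[
u(x,t)=e^{i\alpha_0}G\,\big[\qsol(x,t;\calD_I)+|t|^{-1/2}g(x,t)\big]
+O(|t|^{-3/4}).
\]
Here $G=\exp\big(i\eps\int_{-\infty}^x|\qsol(y,t;\calD_I)|^2dy\big)$, with
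$\calD_I$ held fixed in the integral, and
\begin{align*}
\alpha_0&=-4\sum_{\real\lam_k\in I^+\setminus I}\arg\lam_k
+2\int_{I^+}\frac{\kappa(y)}y\,dy,\\
g&=f+\sqrt2\,i\eps\,\qsol(x,t;\calD_I)
\real\big(A\,S_{11}(\xi)\overline{S_{12}(\xi)}\big).
\end{align*}
\end{theorem}

\begin{remark}
Our $A$ is the constant $A_{12}$ of \cite{JLPS17}, after two misprints there are
corrected: $|A|^2$ equals $\kappa(\xi)/(\eps\xi)$, and for $t<0$ the term
$\pi/4$ in its argument should be $-\pi/4$. For $u$, that paper uses a second
formula, with extra parabolic cylinder factors, when
$|\xi|\lesssim|t|^{-1/8}$. Theorem \ref{thm:u} replaces it by showing that the
expansion found there away from $\xi=0$ holds throughout the cone.
\end{remark}

Several ingredients of the proof are borrowed. The function $\delta$ and the
factorizations of the jump are those of Deift and Zhou \cite{DZ93,DZ03}, and the
parabolic cylinder model is due to Its \cite{Its81}. Non-analytic extensions
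come from McLaughlin and Miller \cite{MM06}. The use of the model on the whole
plane and the double integral estimates of Lemma \ref{lem:W} come from the work
of Dieng, McLaughlin and Miller on defocusing NLS \cite{DM08,DMM19}, which is
the closest to ours in method. Cuccagna and Jenkins \cite{CJ16} divide by a
soliton matrix in a region with no real stationary point. We also use the
reduction of \eqref{LS} to Zakharov--Shabat form \cite{KN78,PS18} and a
vanishing argument in the manner of Zhou \cite{Zhou89}.

Three observations shorten the proof. First, if the soliton matrix is divided
out \emph{before} the model is introduced, it becomes one more coefficient to be
frozen at $\xi$. There is then nothing to match, and the soliton--radiation
interaction is a conjugation by the constant matrix $S(\xi)$. Second, our
unknown is built from Jost solutions, so it exists and is bounded from the
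outset. Only an a priori estimate is required. Third, the determinant of a
matrix of the form \eqref{S} is a sum of squares on the half-line $\eps\lam<0$.
This gives both the uniform control of multi-solitons and global existence.

Sections \ref{sec:direct} and \ref{sec:global} treat direct scattering and
Theorem \ref{thm:global}. We derive the $\dbar$-equation in Section
\ref{sec:dbar}, compare it with the model in Section \ref{sec:model}, and read
off the asymptotics in Section \ref{sec:asy}. The appendices contain the two
explicit computations.

\subsection*{Notation}
We write $\Id$ for the identity matrix, $E_{12},E_{21}$ for the off-diagonal
matrix units, and $\bfe=(1,0)$. Subscripts $\pm$ denote boundary values on $\R$
from $\C^\pm$. The symbol $\lim_\uparrow$ is the limit along $\lam=\xi+iy$,
$y\to+\infty$. Implied constants and the constants $c>0$ depend only on $q_0$,
and on $\mathcal S$ in statements about the cone.

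\section{The Direct Scattering Map}\label{sec:direct}

We use the following standard local theory \cite{H93,HO92,HO94}. For
$q_0\in H^{2,2}$, equation \eqref{DNLS2} has a unique maximal solution
$q\in C(J;H^{2,2})$. It conserves the mass $\int|q|^2$ and the energy
$\int\big(|q_x|^2+\frac\eps2|q|^2\imag(\bar qq_x)\big)$. If $\|q(t)\|_{H^1}$ is
bounded on bounded subsets of $J$, then $J=\R$.

For $q_0\in U_N$ and $t\in J$, form from the Jost solutions of $q(\cdot,t)$ the
row vector
\[
n(\lam)=\begin{cases}
(\Psi_{11}^-/\alpha^*,\ \Psi_{12}^+)\,e^{i\lam x\sig},&\lam\in\C^+,\\
(\Psi_{11}^+,\ \Psi_{12}^-/\alpha)\,e^{i\lam x\sig},&\lam\in\C^-.
\end{cases}
\]
The symbols $\rho$, $C_k$ always refer to $t=0$, and we set
$\tau=-\eps\bar\rho$.

\begin{proposition}\label{prop:n}
We have $\rho,\lam\rho\in H^1(\R)$, the function $\kappa$ is bounded, and:
\begin{enumerate}
\item[(i)] $n$ is meromorphic off $\R$ and continuous up to $\R$ from each side.
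Moreover $n\to\bfe$ as $|\lam|\to\infty$, and $n_\pm-\bfe\in L^2(\R)$.
\item[(ii)] $n_+=n_-e^{-i\theta\sig}ve^{i\theta\sig}$, where
$v=\mat{1+\lam\rho\tau}{\rho}{\lam\tau}{1}$.
\item[(iii)] The only poles are simple poles of $n_1$ at $\lam_k$ and of $n_2$
at $\bar\lam_k$. With $\gamma_k=C_ke^{2i\theta(\lam_k)}$,
\[
\Res_{\lam_k}n_1=\lam_k\gamma_kn_2(\lam_k),\qquad
\Res_{\bar\lam_k}n_2=\eps\bar\gamma_kn_1(\bar\lam_k).
\]
\item[(iv)] $2i\lam n_2\to q(x,t)$ along every vertical ray in $\C^+$, and
$n_{1\pm}(0)=\exp\big(\frac{i\eps}2\int_x^\infty|q|^2dy\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $t=0$. The substitution
$\Psi=(\Id+\frac{i\eps}2\bar qE_{21})\Phi$ changes neither the first row nor
$T$, and turns \eqref{LS} into the Zakharov--Shabat system
\[
\Phi_x=(-i\lam\sig+Q)\Phi,\qquad Q=\mat0qp0,\qquad
p=-\frac{i\eps}2\bar q_x-\frac14|q|^2\bar q .
\]
Since $\|xq_x\|_2^2\leq\|x^2q\|_2\|q_{xx}\|_2+\|q\|_2^2$, we have
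$(1+|x|)Q\in L^2$, and so $Q\in L^1$. By the Volterra theory for integrable
potentials \cite{AKNS74,BC84}, the columns $m_1^-,m_2^+$ of
$m^\pm=\Phi^\pm e^{i\lam x\sig}$ are analytic in $\C^+$ and continuous in its
closure. They tend there to the columns of $\Id$ as $|\lam|\to\infty$, uniformly
in $x$. The same holds for $m_1^+,m_2^-$ in $\C^-$.

The nonzero entries of the $l$-th term of the Volterra series for $T$ have the
form
\[
\pm\int_{y_1<\dots<y_l}e^{\pm2i\lam(y_1-y_2+\cdots)}
\prod_{j=1}^l Q_j(y_j)\,dy,\qquad Q_j\in\{q,p\}.
\]
Differentiation in $\lam$ gives $l$ terms, each with one factor $\pm2iy_j$.
Apply Plancherel's theorem in $y_j$ and Minkowski's inequality in the other
variables. This bounds the $H^1$ norm by a constant times
$l\,\|(1+|x|)Q\|_2\|Q\|_1^{l-1}/(l-1)!$. Thus $T-\Id\in H^1$. Without the
derivative, the same estimate gives $m^\pm(x,\cdot)-\Id\in L^2$. As $\alpha$ has
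no real zeros, we obtain (i) and $\rho,\lam\rho\in H^1$. Also
$e^{-2\pi\kappa}=|\alpha|^{-2}$ is bounded above and below.

The involution
\[
\Psi\mapsto\mat{\Psi_{22}^*}{\eps\lam^{-1}\Psi_{21}^*}
{\eps\lam\Psi_{12}^*}{\Psi_{11}^*}
\]
preserves \eqref{LS} and fixes $\Psi^\pm$. This accounts for the form of $T$ in
\eqref{T}. It also yields the second residue condition from the first, which is
the definition of $C_k$. From \eqref{T},
$\Psi_1^-/\bar\alpha=\Psi_1^++\lam\tau\Psi_2^+$ and
$\Psi_2^-/\alpha=\Psi_2^+-\rho\Psi_1^+$, which is (ii). For (iv), use
$n_2=-\int_x^\infty e^{2i\lam(y-x)}q\,m_{22}^+\,dy$ in $\C^+$, and note that
\eqref{LS} is triangular at $\lam=0$.

It remains to follow the data in time. Equation \eqref{DNLS2} is the condition
$L_t-P_x+[L,P]=0$, where $P+2i\lam^2\sig$ is a traceless polynomial in $\lam$,
$q$, $\bar q$, $q_x$, $\bar q_x$ that vanishes when $q=q_x=0$ \cite{KN78}. For
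our solution this condition holds in $L^2_x$, and $P\to-2i\lam^2\sig$ as
$|x|\to\infty$, locally uniformly in $t$. Hence the propagator $X(x,y)$ of
\eqref{LS} satisfies $X_t=P(x)X-XP(y)$. Letting $y\to\pm\infty$ gives
$\Psi_t^\pm=P\Psi^\pm+2i\lam^2\Psi^\pm\sig$, each column in its own closed
half-plane. So $\alpha$ is conserved, while $\rho$ and $C_k$ are multiplied by
$e^{-4i\lam^2t}$ and $e^{4i\lam_k^2t}$. This replaces $\lam x$ by $\theta$ in
(ii) and (iii).
\end{proof}

In particular $\kappa'\in L^2$ and $\kappa(y)=O(1/|y|)$, and the functions
$\kappa$, $\kappa/y$ and $(1+|y|)\kappa'$ are integrable.

\section{Global Existence}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By conservation of mass and energy, it suffices to bound $|q(x,t)|$ for
$t\in J\cap[-t_0,t_0]$, for each $t_0$. We may assume $x\geq0$. Indeed,
$\bar q(-x,-t)$ also solves \eqref{DNLS2}, and conjugating $\Psi^\mp(-x)$ by
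$E_{12}-\eps\lam E_{21}$ shows that it has the same $\alpha$.

Let $\calH^p_\pm$ be the Hardy spaces of $\C^\pm$, and let $\Pi_\pm$ be the
orthogonal projections onto $\calH^2_\pm$. By Proposition \ref{prop:n}, the pair
$\mu=(n_{1-}-1,n_{2+})$ lies in $\calH^2_-\times\calH^2_+$, and
\[
n_{1+}=n_{1-}+\lam\tau e^{2i\theta}n_{2+},\qquad
n_{2-}=n_{2+}-\rho e^{-2i\theta}n_{1-}.
\]
Projecting these relations gives $\mu=\calK\mu+\calK\bfe$, where
\[
\calK\mu=\Big(-\Pi_-(\lam\tau e^{2i\theta}\mu_2)
+\sum_k\frac{\lam_k\gamma_k\mu_2(\lam_k)}{\lam-\lam_k},\ \
\Pi_+(\rho e^{-2i\theta}\mu_1)
+\sum_k\frac{\eps\bar\gamma_k\mu_1(\bar\lam_k)}{\lam-\bar\lam_k}\Big).
\]
The operator $\calK$ on $\calH^2_-\times\calH^2_+$ is defined for all $(x,t)$.
It is norm continuous in $(x,t)$, because $\rho$ and $\lam\tau$ are continuous
and vanish at infinity. It is compact, because rational symbols give operators
of finite rank. Finally, $\|\calK\|\to0$ as $x\to+\infty$, uniformly for
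$|t|\leq t_0$. To see this, note that $\gamma_k\to0$, and approximate
$\rho e^{-4i\lam^2t}$ and $\lam\tau e^{4i\lam^2t}$ uniformly by functions with
compactly supported Fourier transform. For these the projections vanish when $x$
is large.

Suppose that $\nu=\calK\nu$. Then $\nu_1+\lam\tau e^{2i\theta}\nu_2$ and
$\nu_2-\rho e^{-2i\theta}\nu_1$ extend to functions $F_1$ on $\C^+$ and $F_2$ on
$\C^-$. Each is a Hardy function plus the corresponding sum in $\calK\nu$. The
residues of $\Delta=F_1\nu_1^*-\eps\lam\nu_2F_2^*$ at the $\lam_k$ cancel, and
on $\R$
\[
\Delta=|\nu_1|^2-\eps\lam|\nu_2|^2 .
\]
For each $z\in\C^-$ the function $\Delta/(\lam-z)$ is in $\calH^1_+$, so its
integral over $\R$ is zero. Taking imaginary parts, we see that the Poisson
integral of $\Delta$ vanishes, so $\Delta=0$. Thus the Hardy functions
$\nu_1,\nu_2$ vanish on the half-line $\eps\lam<0$, and $\nu=0$.

By the Fredholm alternative and continuity, $(1-\calK)^{-1}$ is uniformly
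bounded for $x\geq0$, $|t|\leq t_0$. Hence so is $\|\mu\|_2$. Since
$\rho\in L^1\cap L^2$, this bounds
\[
q=-\frac1\pi\int_\R\rho e^{-2i\theta}(1+\mu_1)\,d\lam
+2i\eps\sum_k\bar\gamma_k\big(1+\mu_1(\bar\lam_k)\big),
\]
a formula which follows from $\mu=\calK(\mu+\bfe)$ and Proposition
\ref{prop:n}(iv).
\end{proof}

\section{Reduction to a Pure $\dbar$-Problem}\label{sec:dbar}

In this section we remove the poles and the jump of $n$. Here and in Section
\ref{sec:model} we take $t\geq1$, and all estimates are uniform in $x\in\R$. We
write $w=\lam-\xi=w_1+iw_2$ and $r=|w|$.

\subsection{The soliton and scalar factors}

The first lemma is proved in Appendix \ref{app:S}.

\begin{lemma}\label{lem:S}
Fix distinct $\lam_1,\dots,\lam_N\in\C^+$.
\begin{enumerate}
\item[(i)] The system \eqref{S}--\eqref{S.res} has a unique solution, and
$\det S=1$. The coefficients $a_k,b_k$ extend to smooth functions of $\gamma$ on
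the compact manifold $(\C\cup\{\infty\})^N$. In particular they are bounded and
Lipschitz there.
\item[(ii)] Suppose that $\gamma_j\in\{0,\infty\}$ for $j$ in a set
$\mathcal J$. Let $\mathcal B$ be the product of
$(\lam-\bar\lam_j)/(\lam-\lam_j)$ over those $j\in\mathcal J$ with
$\gamma_j=\infty$. Then $S=\widehat S\mathcal B^{\sig}$, where $\widehat S$ has
the parameters $(\lam_k,\gamma_k\mathcal B(\lam_k)^{-2})$, $k\notin\mathcal J$.
\item[(iii)] For fixed data $\calD$,
$S_{11}(0)=\exp\big(\frac{i\eps}2\int_x^\infty|\qsol(y,t;\calD)|^2dy\big)$.
\end{enumerate}
\end{lemma}

The frozen version of $\delta$ is, with the principal branch of the power,
\[
\delta_0(\lam)=w^{i\kappa(\xi)}
\exp\Big(-i\int_{-\infty}^\xi\kappa'(y)\log(\xi-y)\,dy\Big).
\]
Both functions are analytic off $(-\infty,\xi]$. On $(-\infty,\xi)$ they have
continuous boundary values, with $\delta_+=e^{-2\pi\kappa}\delta_-$ and
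$\delta_{0+}=e^{-2\pi\kappa(\xi)}\delta_{0-}$. Also $\delta^*=1/\delta$ and
$\lim_\uparrow\delta=1$.

\begin{lemma}\label{lem:delta}
We have $|\delta|^{\pm1}+|\delta_0|^{\pm1}\lesssim1$ and
$|\delta^{\pm2}-\delta_0^{\pm2}|\lesssim r^{1/2}$.
\end{lemma}

\begin{proof}
Clearly $|\delta_0|^{\pm1}\leq e^{\pi\|\kappa\|_\infty}$. Integration by parts
gives
\[
\delta=\delta_0
\exp\Big(-i\int_0^\infty\kappa'(\xi-s)\log\Big(1+\frac ws\Big)ds\Big).
\]
The imaginary part of the integral is at most $\pi\|\kappa'\|_1$ in modulus. By
the Cauchy--Schwarz inequality and scaling, the integral itself is
$O(\|\kappa'\|_2\,r^{1/2})$.
\end{proof}

From now on $S$ has the data $\calD_\xi$. Then $n\delta^{-\sig}$ and both rows
of $S$ satisfy the residue conditions of Proposition \ref{prop:n}(iii), with
$\gamma_k=C_k\delta(\lam_k)^{-2}e^{2i\theta(\lam_k)}$. Near $\lam_k$, each of
$n\delta^{-\sig}$ and $S$ is therefore an analytic function times the right
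factor $\Id+\lam_k\gamma_k(\lam-\lam_k)^{-1}E_{21}$, and similarly near
$\bar\lam_k$. Since $\det S=1$, the product $n\delta^{-\sig}S^{-1}$ has no
poles.

\subsection{Extension of the jump}

The jump matrix factors in two ways:
\[
v=(\Id+\rho E_{12})(\Id+\lam\tau E_{21})
=(\Id+\lam\tau e^{2\pi\kappa}E_{21})\,e^{-2\pi\kappa\sig}\,
(\Id+\rho e^{2\pi\kappa}E_{12}).
\]
Extend $\rho,\tau,\kappa$ to $\C$ by evaluating them at $\real\lam$, leave the
explicit factor $\lam$ as it is, and define
\begin{equation}\label{R}
R=\begin{cases}
\lam\tau\,\delta^{-2}e^{2i\theta}E_{21},&w_1>0,\ w_2>0,\\
\rho e^{2\pi\kappa}\,\delta^{2}e^{-2i\theta}E_{12},&w_1<0,\ w_2>0,\\
-\lam\tau e^{2\pi\kappa}\,\delta^{-2}e^{2i\theta}E_{21},&w_1<0,\ w_2<0,\\
-\rho\,\delta^{2}e^{-2i\theta}E_{12},&w_1>0,\ w_2<0.
\end{cases}
\end{equation}
As $\theta=2t(w^2-\xi^2)$, the factor $e^{\pm2i\theta}$ in $R$ has modulus
$e^{-8t|w_1w_2|}$. The first factorization on $(\xi,\infty)$ and the second on
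$(-\infty,\xi)$ give
\begin{equation}\label{fact}
\delta_-^{\sig}e^{-i\theta\sig}ve^{i\theta\sig}\delta_+^{-\sig}
=(\Id-R_-)(\Id+R_+).
\end{equation}

Fix $d\in(0,1]$ smaller than every $\imag\lam_k$, and a function
$\chi\in C_0^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Let
\[
\varphi=\chi(w_2/\ell),\qquad \ell=\min(|w_1|,d),
\]
with $\varphi=0$ where $w_1=0$. This cutoff equals $1$ on $\R\setminus\{\xi\}$,
and its support avoids the poles. Where $\dbar\varphi\neq0$ we have
$\ell/2\leq|w_2|\leq\ell$, so that
$t|w_1w_2|\gtrsim tr\min(r,1)\geq\sqrt t\,r-1$. There we also have
$|\dbar\varphi|\lesssim1/\ell\lesssim(1+r)/r$. Therefore
\begin{equation}\label{phi}
|\dbar\varphi|\,e^{-8t|w_1w_2|}\lesssim r^{-1}e^{-c\sqrt t\,r}.
\end{equation}

Our unknown is the row vector
\begin{equation}\label{Z}
Z=n\,\delta^{-\sig}(\Id-\varphi R)\,S^{-1}.
\end{equation}
It has no poles, and by \eqref{fact} it is continuous on $\C\setminus\{\xi\}$.
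For each fixed $(x,t)$ it is bounded. We have $\lim_\uparrow Z=\bfe$, because
$S(\infty)$ is lower triangular with unit diagonal. In each quadrant $R$ is a
multiple of a fixed nilpotent matrix, so
\begin{equation}\label{dbarZ}
\dbar Z=ZW\quad\text{off }\R,\qquad W=-\dbar(\varphi\,SRS^{-1}).
\end{equation}

\section{Comparison with the Model Problem}\label{sec:model}

\subsection{The frozen problem}

The classical model is constructed in Appendix \ref{app:PC}.

\begin{lemma}\label{lem:Y}
There is a matrix $Y$, analytic off $\R$ and continuous up to
$\R\setminus\{\xi\}$ from each side, such that $\det Y=1$, $|Y|\lesssim1$, and
\begin{gather*}
Y_+=Y_-\,\delta_{0-}^{\sig}e^{-i\theta\sig}v(\xi)e^{i\theta\sig}
\delta_{0+}^{-\sig},\\
\lim\nolimits_\uparrow\lam(Y-\Id)=Y_1:=
\frac1{\sqrt{8t}}\mat0{-iA}{i\eps\xi\bar A}0 .
\end{gather*}
\end{lemma}

Define $R_0$ by \eqref{R}, with $\delta_0$ in place of $\delta$, and with
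$\rho,\tau,\kappa$ and the explicit factor $\lam$ replaced by their values at
$\xi$. The phase $\theta$ is unchanged, so $R_0$ is analytic in each quadrant.
As in \eqref{fact}, the jump of $Y$ is $(\Id-R_{0-})(\Id+R_{0+})$. Hence
\[
Z_0=S(\xi)\,Y(\Id-\varphi R_0)\,S(\xi)^{-1}
\]
is continuous on $\C\setminus\{\xi\}$, satisfies $|Z_0|+|Z_0^{-1}|\lesssim1$,
and solves
\[
\dbar Z_0=Z_0W_0,\qquad W_0=-(\dbar\varphi)\,S(\xi)R_0S(\xi)^{-1}.
\]
Its behavior at infinity is explicit:
\begin{equation}\label{H}
\lim\nolimits_\uparrow\lam(Z_0-\Id)=H:=S(\xi)Y_1S(\xi)^{-1}.
\end{equation}

\subsection{The comparison estimate}

\begin{proposition}\label{prop:Z}
Write $Z=(Z_1,Z_2)$. As $t\to\infty$, uniformly in $x$,
\[
\lim\nolimits_\uparrow\lam Z_2=H_{12}+O(t^{-3/4}),\qquad
Z_1(0)=1-\frac{H_{11}}\xi+O(t^{-3/4}),
\]
where in the second formula $\xi\neq0$.
\end{proposition}

We need two lemmas. Double integrals are taken over $\lam\in\C$ with respect to
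area.

\begin{lemma}\label{lem:CP}
Let $F$ be bounded and continuous on $\C\setminus\{\xi\}$, and locally $W^{1,1}$
off $\R$. Suppose that $\dbar F$ is integrable and supported in
$|w_2|\leq|w_1|$, and that $\lim_\uparrow F=F_\infty$. Then
\begin{equation}\label{CP}
F(\zeta)=F_\infty+\frac1\pi\iint\frac{\dbar F(\lam)}{\zeta-\lam}
\quad\text{for a.e.\ }\zeta,\qquad
\lim\nolimits_\uparrow\lam(F-F_\infty)=\frac1\pi\iint\dbar F .
\end{equation}
If $\xi\neq0$ and $\lam^{-1}\dbar F$ is integrable, the first formula holds at
$\zeta=0$.
\end{lemma}

\begin{proof}
Integrate by parts against a test function over $|w_2|>s$ and let $s\to0$. The
boundary terms cancel in the limit, so $\dbar F$ is the distributional
derivative on all of $\C$. Thus $F$ minus the Cauchy integral is entire. It lies
in $L^1+L^\infty$, so it is bounded by the mean value property, hence constant.
For $\zeta=\xi+iy$ we have $|\zeta-\lam|\geq y/\sqrt2$ on the support of
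$\dbar F$. Dominated convergence then identifies the constant and gives the
second formula. For the last claim, average over shrinking discs centered at
$0$. The averages of $(\zeta-\lam)^{-1}$ are bounded by $1/|\lam|$ and tend to
$-1/\lam$.
\end{proof}

Let $V$ be the first column of $W/\lam$, and for $\xi\neq0$ let $V_0$ be the
first column of $W_0/\xi$.

\begin{lemma}\label{lem:W}
We have $\iint|W_0|\lesssim t^{-1/2}$ and
\[
\iint|W-W_0|\lesssim t^{-3/4},\qquad
\sup_\zeta\iint\frac{|W-W_0|}{|\zeta-\lam|}\lesssim t^{-1/4}.
\]
The same bounds hold with $V,V_0$ in place of $W,W_0$.
\end{lemma}

\begin{proof}
Up to sign, each entry of $SRS^{-1}$ is $e^{\pm2i\theta}$ times a product of
factors from the list
\[
\delta^{\mp2},\qquad S_{jk},\qquad S_{21}/\lam=\eps S_{12}^*,\qquad
\psi(\real\lam),\qquad \lam\psi(\real\lam),
\]
where $\psi\in\{\rho,\tau,\rho e^{2\pi\kappa},\tau e^{2\pi\kappa}\}$. The same
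is true of the first column divided by $\lam$. Indeed, the first column of
$RS^{-1}$ is $(-R_{12}S_{21},\,R_{21}S_{22})^{\mathsf T}$, and both $S_{21}$ and
$R_{21}$ contain the factor $\lam$.

On the support of $\varphi$, every factor in the list is bounded and differs from
its frozen version by $O(r^{1/2})$. For $\delta$ this is Lemma \ref{lem:delta}.
For $S_{jk}$ and $S_{12}^*$ it follows from Lemma \ref{lem:S}(i), which makes
them uniformly bounded and Lipschitz in $\lam$ on $|w_2|\leq d$. For the last
two it follows from $\psi,y\psi\in H^1$ and $|w_2|\leq\min(r,1)$. Only the last
two are not analytic. Their $\dbar$-derivatives are bounded by $h(\real\lam)$,
where $h(y)=(1+|y|)\sum_\psi|\psi'(y)|\in L^2$. So by \eqref{phi},
\[
|W_0|\lesssim r^{-1}e^{-c\sqrt t\,r},\qquad
|W-W_0|\lesssim r^{-1/2}e^{-c\sqrt t\,r}
+h(\real\lam)\,e^{-8t|w_1w_2|}\,\mathbf 1_{|w_2|\leq|w_1|},
\]
and likewise for $V_0$ and $V-V_0$.

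The radial terms obey the stated bounds by scaling, since $r^{-1}e^{-cr}\in L^1$
and $r^{-1/2}e^{-cr}\in L^1\cap L^3$. For the last term, integration in $w_2$
and the Cauchy--Schwarz inequality bound the $L^1$ norm by a constant times
\[
\int h(\xi+w_1)\min\Big(|w_1|,\frac1{t|w_1|}\Big)dw_1\lesssim\|h\|_2\,t^{-3/4}.
\]
For its Cauchy integral, use $e^{-8t|w_1w_2|}\leq e^{-8tw_2^2}$ and the
Cauchy--Schwarz inequality in $w_1$. This gives the bound
\[
\sqrt\pi\,\|h\|_2\int\frac{e^{-8tw_2^2}}{|w_2-\imag\zeta|^{1/2}}\,dw_2
\lesssim t^{-1/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
The row vector $F=ZZ_0^{-1}$ satisfies $\dbar F=F\,Z_0(W-W_0)Z_0^{-1}$ and
$\lim_\uparrow F=\bfe$. By Lemmas \ref{lem:CP} and \ref{lem:W},
\[
\|F-\bfe\|_\infty\lesssim t^{-1/4}\|F\|_\infty .
\]
We already know that $\|F\|_\infty$ is finite. So for large $t$ we have
$Z=\bfe Z_0+O(t^{-1/4})$ on all of $\C\setminus\{\xi\}$. Now write
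\[
ZW-\bfe Z_0W_0=Z(W-W_0)+(Z-\bfe Z_0)W_0 .
\]
By Lemma \ref{lem:W}, the right side has $L^1$ norm $O(t^{-3/4})$, and the same
holds with $V,V_0$. By \eqref{H} and \eqref{CP}, $\frac1\pi\iint Z_0W_0=H$.
Therefore
\[
\frac1\pi\iint ZW=\bfe H+O(t^{-3/4}),\qquad
\frac1\pi\iint ZV=\frac{H_{11}}\xi+O(t^{-3/4}).
\]
By \eqref{dbarZ} and Lemma \ref{lem:CP}, the left sides are
$\lim_\uparrow\lam(Z-\bfe)$ and $1-Z_1(0)$.
\end{proof}

\section{Large-Time Asymptotics}\label{sec:asy}

It suffices to treat $t\to+\infty$. Indeed, $\bar q(x,-t)$ solves \eqref{DNLS2}
with $-\eps$ in place of $\eps$. Its Jost solutions are
$\overline{\Psi^\pm(x,-\bar\lam)}$, so its data are $\overline{\rho(-\lam)}$ and
$(-\bar\lam_k,\bar C_k)$. Under this reflection $\xi$, $I^\pm$, $I$,
$\kappa(y)$, $\delta(\lam)$, $S(\lam)$, $A$ become $-\xi$, $-I^\pm$, $-I$,
$\kappa(-y)$, $\overline{\delta(-\bar\lam)}$, $\overline{S(-\bar\lam)}$,
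$\bar A$. The formulas of Theorems \ref{thm:q} and \ref{thm:u} then go over into
their complex conjugates.

Multiplying out \eqref{H}, we find
\begin{equation}\label{H.entries}
2iH_{12}=t^{-1/2}f,\qquad
H_{11}=\frac{i\eps\xi}{\sqrt{2t}}\,\Theta,\qquad
\Theta:=\real\big(A\,S_{11}(\xi)\overline{S_{12}(\xi)}\big).
\end{equation}

\subsection{Asymptotics for $q$}

\begin{proof}[Proof of Theorem \ref{thm:q}]
On the vertical ray $\varphi=0$, so $n_2=(Z_1S_{12}+Z_2S_{22})/\delta$ there.
Propositions \ref{prop:n}(iv) and \ref{prop:Z} give, uniformly in $x$,
\[
q=\qsol(x,t;\calD_\xi)+2i\lim\nolimits_\uparrow\lam Z_2
=\qsol(x,t;\calD_\xi)+t^{-1/2}f+O(t^{-3/4}).
\]
In the cone, $\xi$ is within $O(1/t)$ of $I$. By Lemma \ref{lem:delta},
$|\gamma_j|$ is comparable to $e^{-8t(\real\lam_j-\xi)\imag\lam_j}$. Thus
$\gamma_j=O(e^{-ct})$ if $\real\lam_j\in I^+\setminus I$, and
$1/\gamma_j=O(e^{-ct})$ if $\real\lam_j\in I^-\setminus I$. Let $S^I$ be the
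soliton matrix with data $\calD_I$. By Lemma \ref{lem:S}(i) and (ii), the
coefficients $a_k,b_k$ of $S$ are within $O(e^{-ct})$ of those of
\begin{equation}\label{reduce}
S^I\mathcal B^{\sig},\qquad
\mathcal B=\prod_{\real\lam_j\in I^-\setminus I}
\frac{\lam-\bar\lam_j}{\lam-\lam_j}.
\end{equation}
Since $\mathcal B(\infty)=1$, we get
$\qsol(x,t;\calD_\xi)=\qsol(x,t;\calD_I)+O(e^{-ct})$. This proves \eqref{q.asy}.
\end{proof}

\subsection{Asymptotics for $u$}

\begin{proof}[Proof of Theorem \ref{thm:u}]
Let $\xi\neq0$. Both $R_{21}$ and $S_{21}$ vanish at $\lam=0$, so \eqref{Z}
gives $n_1(0)=Z_1(0)S_{11}(0)\delta(0)$. Here
$\delta(0)=\exp(i\int_{I^-}\kappa(y)\,dy/y)$ from either side, because
$\kappa(y)=O(y)$. Squaring, and using Propositions \ref{prop:n}(iv) and
\ref{prop:Z} with \eqref{H.entries}, we obtain
\begin{equation}\label{mass}
e^{i\eps\int_x^\infty|q|^2}
=S_{11}(0)^2\,e^{2i\int_{I^-}\kappa\,dy/y}
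\big(1-\sqrt2\,i\eps\,t^{-1/2}\Theta\big)+O(t^{-3/4}).
\end{equation}
This is uniform in $x\neq0$, and it extends to $x=0$ by continuity.

Let $x\to-\infty$ in \eqref{mass}. Then $A\to0$ and every $\gamma_k\to\infty$,
so $S_{11}(0)\to\prod_k\bar\lam_k/\lam_k$ by Lemma \ref{lem:S}. Letting
$t\to\infty$ afterwards gives the trace formula
\begin{equation}\label{trace}
e^{i\eps\int_\R|q|^2}
=e^{2i\int_\R\kappa\,dy/y}\prod_{k=1}^N(\bar\lam_k/\lam_k)^2 .
\end{equation}
The same limit $x\to-\infty$ in Lemma \ref{lem:S}(iii) shows that
\[
G=S^I_{11}(0)^{-2}\prod_{\real\lam_k\in I}(\bar\lam_k/\lam_k)^2 .
\]
In the cone, $S_{11}(0)=S^I_{11}(0)\mathcal B(0)+O(e^{-ct})$ by \eqref{reduce}.
Dividing \eqref{trace} by \eqref{mass} therefore gives
\[
e^{i\eps\int_{-\infty}^x|q|^2}
=e^{i\alpha_0}G\big(1+\sqrt2\,i\eps\,t^{-1/2}\Theta\big)+O(t^{-3/4}).
\]
Multiplying this by \eqref{q.asy} completes the proof.
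\end{proof}

\appendix

\section{Solutions for Reflectionless Data}\label{app:S}

\begin{proof}[Proof of Lemma \ref{lem:S}]
(i) When $\gamma_k=\infty$, read \eqref{S.res} as
$S_{12}(\lam_k)=S_{11}(\bar\lam_k)=0$. We have $2N$ linear equations for
$(a_k,b_k)$. After division by $\gamma_k$ or $\bar\gamma_k$ in the charts at
infinity, their coefficients are smooth in each chart of
$(\C\cup\{\infty\})^N$. So it is enough to show that the homogeneous system has
only the zero solution. That system is obtained by deleting the constant $1$
from $S_{11}$.

For a solution of either system, $\det S=S_{11}S_{11}^*-\eps\lam S_{12}S_{12}^*$
has at most a simple pole at $\lam_k$. By \eqref{S.res} its residue is
\[
a_k\overline{S_{11}(\bar\lam_k)}-\eps\lam_kS_{12}(\lam_k)\bar b_k=0 .
\]
By symmetry there is no pole at $\bar\lam_k$ either. So $\det S$ equals its
value at infinity, which is $1$ for the given system and $0$ for the homogeneous
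one. In the latter case $|S_{11}|^2+|\lam||S_{12}|^2=0$ on the half-line
$\eps\lam<0$, and both rational functions vanish.

(ii) The matrix $\widehat S\mathcal B^{\sig}$ has the form \eqref{S} and
satisfies the same equations as $S$. It equals $S$ by uniqueness.

(iii) The residue conditions for $\Psi=Se^{-i\lam x\sig}$ do not depend on $x$.
Hence $\Psi_x\Psi^{-1}=S_xS^{-1}-i\lam S\sig S^{-1}$ is entire. At infinity its
$(1,1)$ entry is
\[
-i\lam(1+2S_{12}S_{21})+O(1/\lam)=-i\lam-\tfrac{i\eps}2|\qsol|^2+O(1/\lam),
\]
and the last remainder vanishes by Liouville's theorem. Setting $\lam=0$ gives
$\partial_x\log S_{11}(0)=-\frac{i\eps}2|\qsol|^2$. Finally, $S_{11}(0)\to1$ as
$x\to+\infty$, because $\gamma\to0$.
\end{proof}

\section{The Parabolic Cylinder Model}\label{app:PC}

We use these properties of the entire functions $D_\nu$
\cite[\S\S12.2, 12.8, 12.9]{DLMF}:
\begin{equation}\label{D}
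D_\nu'+\frac\zeta2D_\nu=\nu D_{\nu-1},\qquad
D_{\nu-1}'-\frac\zeta2D_{\nu-1}=-D_\nu,\qquad
2D_\nu(0)D_{\nu-1}(0)=\frac{\sqrt{2\pi}}{\Gamma(1-\nu)} .
\end{equation}
As $\zeta\to\infty$ in $|\arg\zeta|\leq\pi/2$, we have
$e^{\zeta^2/4}D_\nu(\zeta)=\zeta^\nu(1+O(\zeta^{-2}))$. For
$\pi/2\leq|\arg\zeta|\leq3\pi/4$ one must add a term
$O(\zeta^{-\nu-1}e^{\zeta^2/2})$. These expansions are locally uniform in $\nu$.
In particular $e^{\zeta^2/4}D_\nu(\zeta)$ is bounded on $|\arg\zeta|\leq3\pi/4$,
uniformly for bounded $\nu$ with $-1\leq\real\nu\leq0$.

\begin{proof}[Proof of Lemma \ref{lem:Y}]
Write $\kappa=\kappa(\xi)$, $z=\sqrt{8t}\,w$ and $B=\eps\xi\bar A$. Then
$\theta=z^2/4-2t\xi^2$, and $\delta_0=\omega z^{i\kappa}$ with a constant
$\omega$ of modulus one. Put $a=\rho(\xi)\omega^2e^{4it\xi^2}$, so that
\eqref{A} reads
\[
A=(2\pi)^{-1/2}\,a\,\Gamma(1+i\kappa)\,e^{\pi\kappa/2+3\pi i/4}.
\]
The numbers $A$ and $B$ are bounded. Since
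$|\Gamma(1+i\kappa)|^2=\pi\kappa/\sinh\pi\kappa$ and
$\eps\xi|a|^2=1-e^{-2\pi\kappa}$, we have $AB=\kappa$.

Let $(s_1,s_2)=(e^{-3\pi i/4},e^{-\pi i/4})$ in $\C^+$ and
$(s_1,s_2)=(e^{\pi i/4},e^{3\pi i/4})$ in $\C^-$, with powers defined by these
arguments. Set
\[
M=\mat{s_1^{-i\kappa}D_{i\kappa}(s_1z)}
{-iA\,s_2^{1+i\kappa}D_{-i\kappa-1}(s_2z)}
{iB\,s_1^{1-i\kappa}D_{i\kappa-1}(s_1z)}
{s_2^{i\kappa}D_{-i\kappa}(s_2z)},\qquad
Y=Me^{iz^2\sig/4}z^{-i\kappa\sig}.
\]
We have $s_1^2=i$, $s_2^2=-i$, and $|\arg(s_jz)|\leq3\pi/4$ in the closed
half-planes. Thus $|Y|\lesssim1$, and in both directions along the imaginary
$z$-axis
\[
Y=\Id+\frac1z\mat0{-iA}{iB}0+O(z^{-2}).
\]
By \eqref{D} and $AB=\kappa$, both branches $M_\pm$ solve
\[
\frac{dM}{dz}=\mat{-iz/2}{A}{B}{iz/2}M .
\]
So $\det M_\pm$ is constant, and it equals $1$ by the expansion of $Y$. Also
$K=M_-^{-1}M_+$ is constant. In terms of columns,
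$K_{22}=\det(M_{1-},M_{2+})$, and letting $z\to+\infty$ shows that $K_{22}=1$.
Evaluating at $z=0$ with \eqref{D}, we get
\begin{align*}
K_{12}&=\det(M_{2+},M_{2-})
=\frac{\sqrt{2\pi}\,A\,e^{-\pi\kappa/2-3\pi i/4}}{\Gamma(1+i\kappa)}=a,\\
K_{21}&=\det(M_{1-},M_{1+})
=\frac{\sqrt{2\pi}\,B\,e^{-\pi\kappa/2-\pi i/4}}{\Gamma(1-i\kappa)}
=-\eps\xi\bar a .
\end{align*}
As $\det K=1$, it follows that
$K=(\omega e^{2it\xi^2})^{\sig}v(\xi)(\omega e^{2it\xi^2})^{-\sig}$. This is the
required jump relation for $Y$.
\end{proof}

\end{document}
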